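\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fitt}{\operatorname{Fitt}}

\begin{document}

\title{On foliations which are partially positive along a curve}
\author{Claude}
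\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the restriction to curves of the tangent sheaf of a foliation on a
complex projective variety. When the very general leaf contains no algebraic
curve, we prove that, on every curve through a very general point, the degree
of every subsheaf is at most the canonical degree of the foliation. This gives
an algebraicity criterion of Bogomolov--McQuillan type in which the positive
directions need not come from a subfoliation, and the singularities are
arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an integral projective variety over $\C$, with tangent sheaf
$\Theta_X$, and let $\sT\subset\Theta_X$ be a foliation, by which we mean a
nonzero coherent subsheaf closed under the Lie bracket. We denote by $X_0$ the
dense open subset where $X$ is smooth and $\sT$ is a subbundle. The basic link
between the positivity of $\sT$ and the algebraicity of its leaves is the
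following result.

\begin{theorem}[Bogomolov--McQuillan, Bost \cite{BM,Bost}]\label{thm.BM}
If $C\subset X_0$ is a complete integral curve and $\sT_{|C}$ is ample, then
every leaf meeting $C$ is algebraic.
\end{theorem}

The assumption requires that all the directions of $\sT$ are positive along
$C$. If only a subsheaf $A\subset\sT_{|C}$ has positive degree, the usual
strategy is to look for a subfoliation that is ample on $C$. This is possible
when $C$ is a general complete intersection of large degree \cite{KST}. Campana
and P\u{a}un \cite{CP} extended the method to subsheaves of $\sT$, defined on
the whole of $X$, of positive slope with respect to a movable class.

For an arbitrary covering family of curves the strategy fails. For instance, a
projective K3 surface is covered by curves on which the tangent bundle has a
line subbundle of positive degree \cite[Section 7]{BDPP}, although no subsheaf
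of its tangent bundle has positive slope with respect to a movable class.

The foliation is called \emph{purely transcendental} if no algebraic curve
tangent to it passes through a very general point of $X$. Since the tangent
curves form countably many algebraic families, in the opposite case there is a
tangent curve through the general point. The above discussion leads to the
following question.

\begin{problem}\label{problem}
How much positivity can a purely transcendental foliation have along a curve
through a very general point? Can there be a subsheaf of positive degree?
\end{problem}

The aim of this paper is to bound this positivity by the canonical degree of
the foliation. For a morphism $f\colon C\to X$ from a smooth connected
projective curve whose image meets $X_0$, we write
\[ \sT_C=f^*\sT/\text{torsion}\,. \]
If $\sT$ is locally free along $f(C)$, then $-\deg\sT_C$ is the degree
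$K_{\sT}\cdot C$ of the canonical bundle $K_{\sT}=\det\sT^{\vee}$.

\begin{theorem}\label{thm.main}
Let $\sT$ be a purely transcendental foliation on an integral complex
projective variety $X$. There exists a countable union $Z\supset X-X_0$ of
proper closed subsets of $X$ such that, for every morphism $f\colon C\to X$
from a smooth connected projective curve with $f(C)\not\subset Z$:
\begin{enumerate}
\item every subsheaf $A\subset\sT_C$ satisfies $\deg A\le-\deg\sT_C$;
\item the vector bundle $\sT_C^{\vee}\otimes\det\sT_C^{\vee}$ is nef;
\item $\deg\sT_C\le 0$, and if $\deg\sT_C=0$ then $\sT_C$ is semistable.
\end{enumerate}
\end{theorem}

Thus, if the general member of a covering family of curves carries a subsheaf
$A\subset\sT_C$ with $\deg A+\deg\sT_C>0$, then the general leaf is covered by
algebraic curves. No integrability is required of $A$, and the curves may pass
through the singularities of $X$ and $\sT$. The example of K3 surfaces shows
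that the curves obtained in the leaves cannot be taken rational in general.

Theorem~\ref{thm.main} solves Problem~\ref{problem} for curves of canonical
degree zero. For curves of positive canonical degree the solution is only
partial: we do not know whether a subsheaf with $0<\deg A\le-\deg\sT_C$ can
occur on a curve through a very general point. We prove the inequality for a
larger class of curves, and in that class it is optimal
(Example~\ref{ex.sharp}).

When $X$ is smooth, the case $A=0$ amounts to the pseudoeffectivity of the
canonical bundle of a purely transcendental foliation, which is due to Campana
and P\u{a}un \cite{CP}. The closest results that do not rely on a subfoliation
of positive slope are those of Druel \cite{Druel}, who obtained algebraicity
when $\sT^{\vee}$ is not pseudoeffective, and of H\"oring and Peternell
\cite{HP}. The latter authors, addressing a question of Pereira and Touzet
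\cite{PT}, checked Druel's condition when $c_1(\sT)=0$, $c_2(\sT)\neq0$ and the
symmetric powers of $\sT$ are stable. Our criterion also applies when
$\sT^{\vee}$ is pseudoeffective, and it needs neither stability nor the
vanishing of $c_1(\sT)$. For instance, it shows that a purely transcendental
foliation is numerically flat along the subvarieties through a very general
point on which it is locally free with numerically trivial canonical bundle
(Corollary~\ref{cor.flat}).

As in \cite{BM,Bost}, the proof is based on the Taylor expansions along the
leaves of the sections of an ample line bundle. We shall differentiate these
expansions with respect to their centre, an idea that comes from the theory of
Seshadri constants \cite{EKL,HK,Nak}, and we shall count their leading
monomials as in the theory of Okounkov bodies \cite{LM}. The inequality is then
read off from the determinant of a bundle of jets in which the directions of
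$A$ have weight one and the remaining directions have weight two.

In Section~\ref{sec.jets} we reduce to locally free foliations and we construct
their jets. Section~\ref{sec.initial} contains two lemmas on initial forms.
They are used in Section~\ref{sec.interpolation} to produce enough global
sections of the jet bundles. In Section~\ref{sec.curves} we compute the degree
of the weighted jets and we prove Theorem~\ref{thm.main}.

\section{Jets along a foliation}\label{sec.jets}

Throughout this section $\sT$ is a foliation of rank $r$ on an integral
projective variety $X$. For $p\in X_0$ we denote by $F_p$ the germ of the leaf
through $p$, and by $\mm_p$ the maximal ideal of its local ring $\Oh_{F_p}$.

\begin{lemma}\label{lem.blowup}
There exists a projective birational morphism $\pi\colon X'\to X$, which is an
isomorphism over $X_0$, such that $\pi^*\sT/\text{\rm torsion}$ is a locally
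free foliation on the integral variety $X'$.
\end{lemma}

\begin{proof}
Let $\pi$ be the blow-up of the Fitting ideal $\Fitt_r(\sT)$. We use the
following two facts about a finitely generated module $M$ over a
$\C$-algebra $R$.
\begin{enumerate}
\item If $h$ is a derivation of $R$ and there is a linear map $u\colon M\to M$
with $u(gm)=h(g)m+gu(m)$ for every $g\in R$, $m\in M$, then $h$ preserves the
Fitting ideals of $M$ \cite[Theorem 4.1]{IM}.
\item If $R$ is a noetherian local domain, $M$ has rank $r$ and $\Fitt_r(M)$ is
principal, then $M/\text{torsion}$ is free \cite[Lemma 1]{Lipman}.
\end{enumerate}
By the second item $\pi^*\sT/\text{torsion}$ is locally free. By the first,
applied to $h=\xi$ and $u=[\xi,-]$, every local section $\xi$ of $\sT$
preserves $\Fitt_r(\sT)$. For $g,g'$ in this ideal we have
\[ \xi\left(\frac{g'}{g}\right)=\frac{\xi(g')}{g}-\frac{g'}{g}\cdot\frac{\xi(g)}{g}, \]
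and so $\xi$ is a regular vector field on $X'$. We get a morphism
$\pi^*\sT\to\Theta_{X'}$ whose kernel is the torsion subsheaf. Its image is
closed under the bracket by the Leibniz rule.
\end{proof}

Assume now that $\sT$ is locally free; we do not assume that it is a subbundle,
nor that $X$ is smooth. The following construction is a special case of the
duality between jets and enveloping algebras of Lie algebroids,
cf.~\cite{Rinehart}.

Let $\sD_k$ be the left $\Oh_X$-module of differential operators generated by
the products of at most $k$ sections of $\sT$, and let $\sD=\bigcup_k\sD_k$. If
$\xi_1,\dots,\xi_r$ is a local basis of $\sT$, the ordered monomials
$\xi^{\alpha}$, $|\alpha|\le k$, generate $\sD_k$ because $\sT$ is closed under
the bracket. They are linearly independent, since they are so over $X_0$.
Therefore the sheaf $\sJ=\mathcal{H}om_{\Oh_X}(\sD,\Oh_X)$ is locally
identified with $\Oh_X[[z_1,\dots,z_r]]$ by
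\[ \phi\mapsto\sum_{\alpha}\phi(\xi^{\alpha})\frac{z^{\alpha}}{\alpha!}\,. \]
By the Leibniz rule, under this identification the Taylor map
\[ \theta\colon\Oh_X\to\sJ,\qquad \theta(g)(P)=P(g), \]
is a morphism of rings. The product so defined on $\sJ$ does not depend on the
basis, since over $X_0$ the image of $\theta$ generates every quotient
$\sD_k^{\vee}$. If $\sI\subset\sJ$ is the ideal generated by the $z_i$, then
\[ \sJ/\sI^{k+1}=\sD_k^{\vee},\qquad \sI^k/\sI^{k+1}=\Sym^k\sT^{\vee}\,. \]

Given a line bundle $L$ with transition functions $g_{ij}$, let $\sJ(L)$ be the
invertible $\sJ$-module with transition functions $\theta(g_{ij})$. We have
$\sJ(L)/\sI\sJ(L)=L$, and $\theta$ induces morphisms of vector bundles
\begin{equation}\label{equ.evaluation}
H^0(X,L)\otimes\Oh_X\to\sJ(L)/\sI^k\sJ(L)\,.
\end{equation}
The fibre of \eqref{equ.evaluation} at a point $p\in X_0$ is the restriction
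map $H^0(X,L)\to L\otimes\Oh_{F_p}/\mm_p^k$.

\begin{definition}\label{def.interpolation}
Let $\sT$ be any foliation on $X$ and $H$ an ample line bundle. We shall say
that $p\in X_0$ is an \emph{interpolation point} if, for every positive integer
$\tau$, the map
\[ H^0(X,H^m)\to H^m\otimes\Oh_{F_p}/\mm_p^{\tau m} \]
is surjective for all sufficiently large $m$.
\end{definition}

\begin{remark}\label{rem.interpolation}
The notion does not depend on $H$: if $H'$ is also ample, there is an integer
$a$ such that $(H')^{l}\otimes H^{-m}$ is globally generated whenever
$l\ge am>0$. For fixed $\tau$ and $m$, surjectivity is a Zariski open condition
on $p\in X_0$. Hence, if an irreducible subvariety contains an interpolation
point, then its very general point is an interpolation point.
\end{remark}

\section{Initial forms of Taylor expansions}\label{sec.initial}

Fix a very ample line bundle $H$ on $X$ and a nonzero section $s_0$ of $H$. Let
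$U$ be a connected Euclidean open subset of the smooth locus of $X$, on which
$s_0$ does not vanish, with holomorphic coordinates $x_1,\dots,x_n$. For a
fixed $0\le r\le n$, we call \emph{plaques} the level sets of
$(x_{r+1},\dots,x_n)$.

Let $R_m=H^0(X,H^m)/s_0^m$, considered as a space of holomorphic functions on
$U$, and let $\K$ be the field of meromorphic functions on $U$. We denote by
$\mm$ the maximal ideal of $\K[[z]]=\K[[z_1,\dots,z_r]]$, and by
\[ V_m\subset\K[[z]] \]
the $\K$-vector space generated by the series
\[ \theta(g)=\sum_{\alpha\in\N^r}\frac{\partial^{|\alpha|}g}{\partial x^{\alpha}}\,\frac{z^{\alpha}}{\alpha!},\qquad g\in R_m\,. \]
We have $V_m\subset V_{m+1}$ and $V_mV_l\subset V_{m+l}$. Since $H^m$ separates
jets of order $m$, we also have
\begin{equation}\label{equ.smalljets}
V_m+\mm^{m+1}=\K[[z]]\,.
\end{equation}

Let $\rho_m(k)$ be the dimension of the image of $V_m$ in $\K[[z]]/\mm^k$. It
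is the rank, at a general point of $U$, of the map taking an element of $R_m$
to its jet of order $k-1$ along the plaque. Therefore $\rho_m(k)$ does not
change if we replace $U$ by a smaller open subset, or the coordinates by other
coordinates with the same plaques. The same is then true of the condition
\begin{equation}\tag{I}\label{equ.I}
\text{for every positive integer $\tau$,}\qquad V_m+\mm^{\tau m}=\K[[z]]\quad\text{for all } m\gg0\,.
\end{equation}

The operators
\[ D_i=\frac{\partial}{\partial z_i}-\frac{\partial}{\partial x_i},\qquad i=1,\dots,r, \]
where $\partial/\partial x_i$ acts on the coefficients, are derivations of
$\K[[z]]$. They preserve $\K$ and annihilate every $\theta(g)$, and so
\begin{equation}\label{equ.stable}
D_i(V_m)\subset V_m\,.
\end{equation}

Give the variables $z_1,\dots,z_r$ positive integer weights
$w=(w_1,\dots,w_r)$. The \emph{initial form} of a nonzero series is its
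weighted homogeneous component of lowest degree. Let $G^w_m\subset\K[z]$ be the
graded subspace generated by the initial forms of the elements of $V_m$. Every
nonzero homogeneous element of $G_m^w$ is itself such an initial form.

\begin{lemma}\label{lem.initial}
We have $G^w_mG^w_l\subset G^w_{m+l}$, every $G^w_m$ is stable under the
derivations $\partial/\partial z_i$, and every polynomial belongs to $G^w_m$
for $m\gg0$.
\end{lemma}

\begin{proof}
The first assertion is clear and the last one follows from
\eqref{equ.smalljets}. If $s\in V_m$ has initial form $P$ of degree $k$, then
$D_is$ is the sum of $\partial P/\partial z_i$ and of terms of degree greater
than $k-w_i$. The second assertion follows from \eqref{equ.stable}.
\end{proof}

Let $\overline{\K}$ be an algebraic closure of $\K$. For $b\in\overline{\K}^r$
we write $t\cdot b=(t^{w_1}b_1,\dots,t^{w_r}b_r)$.

\begin{definition}
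We denote by $B^w$ the set of vectors $b\in\overline{\K}^r$ for which there
exists a constant $c_b$ such that
\[ \deg_tP(z+t\cdot b)\le c_b\,m\qquad\text{for every } m\ge1,\ P\in G^w_m\,. \]
\end{definition}

\begin{lemma}\label{lem.bounded}
In the above notation:
\begin{enumerate}
\item if $b,b'\in B^w$ and $\lambda\in\overline{\K}$, then $b+b'$ and
$\lambda\cdot b$ belong to $B^w$;
\item if $b\in B^w$, every homogeneous $P\in G^w_m$ of degree greater than
$c_bm$ vanishes at $b$;
\item if \eqref{equ.I} does not hold, then $B^w\neq\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertion about $\lambda\cdot b$ is obvious. Write
$P(z+t\cdot b)=\sum_{i\le c_bm}t^iP_i(z)$. The $P_i$ are linear combinations of
derivatives of $P$, and so they lie in $G^w_m\otimes\overline{\K}$. Replacing
$z$ by $z+t\cdot b'$, we see that $b+b'\in B^w$, with constant $c_b+c_{b'}$.
The second item follows by setting $z=0$, since $P(t\cdot b)=t^{\deg P}P(b)$.

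For the third item, let $Z_{\tau}\subset\overline{\K}^r$ be the set of common
zeros of the homogeneous polynomials $P\in G^w_m$ with $\deg P>\tau m$, where
$m$ runs over all positive integers. If $b\in Z_{\tau}$ and $P\in G_m^w$ is
homogeneous of degree $k$, then
\[ P(z+t\cdot b)=\sum_{\alpha}t^{\,k-\sum w_i\alpha_i}\,(\partial^{\alpha}P)(b)\,\frac{z^{\alpha}}{\alpha!}\,. \]
By Lemma~\ref{lem.initial}, the terms in which the exponent of $t$ is greater
than $\tau m$ vanish. Thus $Z_{\tau}\subset B^w$, and it is enough to show that
\eqref{equ.I} holds if $Z_{\tau}=\{0\}$ for every $\tau$.

Fix $\tau$ and choose finitely many homogeneous $P_h\in G^w_{m_h}$, with
$\deg P_h>\tau m_h$, whose only common zero is $0$. Then $\K[z]$ is generated,
as a module over the algebra generated by the $P_h$, by finitely many
homogeneous elements. These lie in $G^w_{l}$ for some $l$. It follows that
every homogeneous polynomial of degree $k$ belongs to $G^w_m$ whenever
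$m\ge l+k/\tau$. For $m\ge 2l$, the space $G^w_m$ therefore contains all the
homogeneous polynomials of degree at most $\tau m/2$. By successive
approximation,
\[ V_m+\mm^k=\K[[z]]\qquad\text{for } k\le\frac{\tau m}{2\max_i w_i}\,. \]
Since $\tau$ is arbitrary, \eqref{equ.I} holds.
\end{proof}

\section{Existence of interpolation points}\label{sec.interpolation}

We keep the notation of Section~\ref{sec.initial}.

\begin{proposition}\label{prop.local}
Assume that, for $p$ in a dense subset of $U$, no smooth germ of analytic curve
at $p$ is contained both in a plaque and in an algebraic curve of $X$. Then
\eqref{equ.I} holds.
\end{proposition}

\begin{proof}
We argue by induction on $r$, the case $r=0$ being trivial. Let $r>0$ and
suppose that \eqref{equ.I} fails.

\smallskip
\emph{Step 1: a lower bound for $\rho$.} After shrinking $U$, we may take
$x_1,\dots,x_r$ in $R_1$; then $z_r=\theta(x_r)-x_r\in V_1$. The level sets of
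$(x_r,\dots,x_n)$ satisfy the assumption of the proposition. By induction, for
every $\tau$ and every $m\gg0$, each monomial $z^{\alpha}$ in
$z_1,\dots,z_{r-1}$ of degree less than $\tau m$ is congruent modulo
$(z_r)+\mm^{\tau m}$ to an element $s_{\alpha}\in V_m$.

The elements $z_r^js_{\alpha}\in V_{2m}$, $0\le j<m$, are linearly independent
modulo $\mm^{(\tau+1)m}$: in a nontrivial linear combination, take the least
$j$ that occurs and look at the coefficients of the monomials
$z_r^jz^{\alpha}$. Hence, for every $\tau$,
\begin{equation}\label{equ.lower}
\rho_{2m}\big((\tau+1)m\big)\ge\frac{\tau^{r-1}m^r}{(r-1)!}\qquad\text{for } m\gg0\,.
\end{equation}

\smallskip
\emph{Step 2: an upper bound for $\rho$.} Take $w=(1,\dots,1)$. By
Lemma~\ref{lem.bounded}, $B^w$ is a nonzero vector subspace of
$\overline{\K}^r$. It is stable under the Galois group, and so it contains a
nonzero vector $v\in\K^r$. After shrinking $U$, we can change the first $r$
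coordinates in such a way that the vector field
$\sum v_i\,\partial/\partial x_i$ becomes $\partial/\partial x_1$.

The old and the new Taylor maps differ by a $\K$-algebra automorphism of
$\K[[z]]$, whose linear part is the Jacobian matrix of the change of
coordinates. Therefore, in the new coordinates, there is a positive integer $c$
such that
\begin{equation}\label{equ.z1bounded}
\deg_{z_1}P\le cm\qquad\text{for every } m\ge1,\ P\in G_m^{(1,\dots,1)}\,.
\end{equation}
We keep these coordinates for the rest of the proof. Counting monomials, we get
\begin{equation}\label{equ.upper}
\rho_m(k)\le(cm+1)k^{r-1}\le 2cm\,k^{r-1}\,.
\end{equation}

\smallskip
\emph{Step 3: leading monomials.} Write an element of $\N^r$ as $a=(a_1,a')$.
For every real number $u\ge1$ we define two total orders $\prec_u^+$ and
$\prec_u^-$ on $\N^r$, compatible with the sum. In both, we first compare the
numbers $a_1+u|a'|$. In case of equality, the exponent with smaller $|a'|$
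comes first for $\prec_u^+$ and last for $\prec_u^-$. The remaining ties are
broken by the lexicographic order on $a'$.

Fix one of these orders $\prec$. The leading exponent of a nonzero series is
the smallest exponent appearing in it. Let $\Gamma_m$ be the set of leading
exponents of the nonzero elements of $V_m$; we have
$\Gamma_m+\Gamma_l\subset\Gamma_{m+l}$. Denote by $e_1,\dots,e_r$ the canonical
basis. If $s$ has leading exponent $a$ and $a_i>0$, then $D_is$ has leading
exponent $a-e_i$. Thus $\Gamma_m$ is stable under lowering the coordinates.
Setting
\[ \ell_i(\prec)=\sup\{\,j/m\mid m\ge1,\ je_i\in\Gamma_m\,\}\in[0,\infty], \]
we have $a_i\le\ell_i(\prec)\,m$ for every $a\in\Gamma_m$. Since $V_m$ has a
basis with distinct leading exponents,
\begin{equation}\label{equ.count}
\#\{a\in\Gamma_m\mid |a|<k\}\ \le\ \rho_m(k)\ \le\ \#\{a\in\Gamma_m\mid a_1+u|a'|<uk\}\,.
\end{equation}

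Set $M=2cr^r+1$; notice that this number does not depend on the order. We claim
that exactly one of the $\ell_i(\prec)$ is finite, and that it is at most $M$.

If all of them were greater than $M$, there would be an $m$ with
$Mme_i\in\Gamma_m$ for every $i$. Then $\Gamma_{rm}$ would contain all the
exponents with coordinates less than $Mm$. By \eqref{equ.count} and
\eqref{equ.upper} we would get
\[ (Mm)^r\le\rho_{rm}(rMm)\le 2c\,r^rM^{r-1}m^r, \]
against the choice of $M$. If two of them were finite, \eqref{equ.count} would
give a constant $c'$ such that $\rho_m(k)\le c'm^2k^{r-2}$ for all $m,k\ge1$.
This contradicts \eqref{equ.lower} for $\tau$ large.

The claim is proved. We denote by $i(\prec)$ the unique index $i$ such that
$\ell_i(\prec)$ is finite.

\smallskip
\emph{Step 4: $i(\prec_u^+)=1$ for every $u\ge1$.} This is true for $u=1$ by
\eqref{equ.z1bounded}. For a fixed nonzero series and for $\varepsilon>0$ small
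enough, the leading exponents for $\prec^+_{u+\varepsilon}$ and $\prec_u^+$
coincide. If $u>1$, the same holds for $\prec^+_{u-\varepsilon}$ and
$\prec_u^-$.

Suppose that $i(\prec_u^+)=1$. The inequalities $\ell_j(\prec_u^+)>M$,
$j\ge 2$, are witnessed by $r-1$ series. Hence they remain true for
$\prec^+_{u+\varepsilon}$, and $i(\prec^+_{u+\varepsilon})=1$ for all small
$\varepsilon>0$. Therefore, if the assertion is false, there is a smallest $u$
with $i(\prec^+_u)\neq1$, and $u>1$.

For every $u'<u$, the leading exponents of $V_m$ for $\prec^+_{u'}$ satisfy
$a_1\le Mm$. The same is then true for $\prec_u^-$, and so $i(\prec_u^-)=1$. If
$u$ is irrational the orders $\prec_u^+$ and $\prec_u^-$ coincide, a
contradiction. Thus $u=q/q'$ for some integers $0<q'<q$, and both orders refine
the degree defined by the weights $w=(q',q,\dots,q)$.

By Lemma~\ref{lem.bounded} there is a nonzero $b\in B^w$. For every $j\ge2$ we
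have $\ell_j(\prec_u^-)=\infty$. Hence we can choose $s_j\in V_{m_j}$ whose
leading exponent for $\prec_u^-$ is $k_je_j$, with $qk_j>c_bm_j$. Its initial
form $P_j\in G^w_{m_j}$ vanishes at $b$, by Lemma~\ref{lem.bounded}. Since
$k_je_j$ is lexicographically the smallest exponent of the form
$P_j(0,z_2,\dots,z_r)$, we have
\[ P_j\equiv\gamma_jz_j^{k_j}\mod(z_1,\dots,z_{j-1}),\qquad\gamma_j\neq0\,. \]
If $b_1=0$, this gives in turn $b_2=\dots=b_r=0$. Hence $b_1\neq0$.

Let $\zeta=\exp(\pi\sqrt{-1}/q)$. Then $\zeta^q=-1$ and $\zeta^{q'}\neq-1$, so
that
\[ b+\zeta\cdot b=\big((1+\zeta^{q'})b_1,0,\dots,0\big) \]
is a nonzero element of $B^w$. This means that the degree in $z_1$ of the
elements of $G^w_m$ is bounded by a constant multiple of $m$. Therefore
$\ell_1(\prec_u^+)$ is finite, against the choice of $u$.

\smallskip
\emph{Step 5: conclusion.} Let $s\in V_m$ be such that $s(z_1,0,\dots,0)$ is
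nonzero, of order $k$. For $u>k$ the leading exponent of $s$ for $\prec_u^+$ is
$ke_1$, and so $k\le Mm$ by Steps 3 and 4. Thus the image of $V_m$ in
$\K[[z_1]]$ has dimension at most $Mm+1$.

In other words, if $\{g_h\}$ is a basis of $R_m$, all the minors of order
$Mm+2$ of the matrix $(\partial^jg_h/\partial x_1^j)_{h,j}$ vanish identically
on $U$. For every $p\in U$, the restriction of $R_m$ to the germ at $p$ of the
integral curve of $\partial/\partial x_1$ has therefore dimension at most
$Mm+1$. The Zariski closure of this germ has a Hilbert function of linear
growth, and so it is an algebraic curve. This contradicts the assumption.
\end{proof}

\begin{corollary}\label{cor.interpolation}
If $\sT$ is purely transcendental, then the very general point of $X$ is an
interpolation point.
\end{corollary}

\begin{proof}
Choose $U\subset X_0$ and coordinates whose plaques are open subsets of leaves.
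The very general points are dense in $U$, and so Proposition~\ref{prop.local}
applies. For every $\tau$ and $m\gg0$, the map of
Definition~\ref{def.interpolation} is then surjective at some point of $U$, and
hence on a dense Zariski open subset of $X_0$. There are only countably many
pairs $(\tau,m)$.
\end{proof}

\section{Weighted jets along a curve}\label{sec.curves}

\begin{theorem}\label{thm.inequality}
Let $\sT$ be a foliation on an integral projective variety $X$, and let
$f\colon C\to X$ be a morphism from a smooth connected projective curve whose
image contains an interpolation point. Then every subsheaf $A\subset\sT_C$
satisfies
\[ \deg A+\deg\sT_C\le0\,. \]
\end{theorem}

\begin{proof}
We may assume that $A$ is a subbundle; let $a$ be its rank and $r$ the rank of
$\sT$. The morphism $f$ lifts to the variety $X'$ of Lemma~\ref{lem.blowup},
and $\sT_C$ is the pull-back of the locally free foliation of $X'$. We replace
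$X$ by $X'$ and $H$ by $\pi^*H$, so that $\sT$ is locally free. The line bundle
$H$ need no longer be ample, but we only use the surjectivity of the maps of
Definition~\ref{def.interpolation} at one point of $f(C)$, which is preserved.

Let $B=(\sT_C/A)^{\vee}$, so that we have an exact sequence
\[ 0\to B\to\sT_C^{\vee}\to A^{\vee}\to0\,. \]
Fix $k\ge2$ and consider the sheaf of $\Oh_C$-algebras $J=f^*(\sJ/\sI^k)$. Let
$I_1\subset J$ be the ideal generated by $\sI$, so that
$I_1/I_1^2=\sT_C^{\vee}$, and let $I_2\subset I_1$ be the inverse image of $B$.
We define
\[ W=\sum_{i+2j\ge k}I_1^{\,i}I_2^{\,j}\subset J\,. \]

Locally on $C$, choose generators $z_1,\dots,z_r$ of $I_1$ such that
$z_{a+1},\dots,z_r$ lift a basis of $B$. Give $z_h$ the weight $w_h=1$ for
$h\le a$ and $w_h=2$ for $h>a$. Then $J=\Oh_C[z]/(z)^k$ and
$I_2=(z_{a+1},\dots,z_r)+I_1^2$, and $W$ is spanned by the monomials of weight
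at least $k$. Hence $J/W$ is locally free, with a local basis indexed by
\[ S_k=\Big\{\alpha\in\N^r\ \Big|\ \sum_hw_h\alpha_h<k\Big\}\,. \]
Filtering first by the powers of $I_1$ and then by the powers of $B$, we obtain
a filtration of $J/W$ whose graded pieces are
\[ \Sym^iA^{\vee}\otimes\Sym^jB,\qquad i+2j<k\,. \]

For every $m>0$ consider the vector bundle
\[ E_{k,m}=f^*\big(\sJ(H^m)/\sI^k\sJ(H^m)\big)\otimes_JJ/W\,. \]
It has a filtration with the same graded pieces, tensored by $f^*H^m$. Let
$\delta_h$ be the slope of $A^{\vee}$ for $h\le a$, and the slope of $B$ for
$h>a$. The slope of $E_{k,m}$ is then
\[ \mu(E_{k,m})=m\deg f^*H+\sum_{h=1}^r\delta_h\cdot\frac{1}{\#S_k}\sum_{\alpha\in S_k}\alpha_h\,. \]
The barycentre of the simplex $\{y_h\ge0,\ \sum w_hy_h\le1\}$ has coordinates
$1/((r+1)w_h)$. Since $\deg B=\deg A-\deg\sT_C$, we get
\begin{equation}\label{equ.slope}
\begin{split}
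\mu(E_{k,m})&=m\deg f^*H+\frac{k}{r+1}\Big(-\deg A+\frac12\deg B\Big)+o(k)\\
&=m\deg f^*H-\frac{k}{2(r+1)}\,(\deg A+\deg\sT_C)+o(k),
\end{split}
\end{equation}
where the error term does not depend on $m$.

Now fix $\tau$ and take $k=\tau m$, with $m\gg0$. The morphism
\eqref{equ.evaluation} for $L=H^m$ is surjective at a point of $f(C)$. Thus
$E_{k,m}$ is generically generated by global sections, its determinant has a
nonzero section, and $\mu(E_{k,m})\ge0$. Dividing \eqref{equ.slope} by $k$ and
letting $m\to\infty$, we obtain
\[ \deg A+\deg\sT_C\le\frac{2(r+1)\deg f^*H}{\tau}\,. \]
Since $\tau$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Corollary~\ref{cor.interpolation} we can choose $Z$ in such a way that every
point outside $Z$ is an interpolation point. The first item is then
Theorem~\ref{thm.inequality}. The third item follows by taking $A=0$, and then
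$A$ arbitrary.

For the second item, we have to show that for every finite morphism $C'\to C$
of smooth connected curves, every invertible quotient of
$\sT_{C'}^{\vee}\otimes\det\sT_{C'}^{\vee}$ has nonnegative degree. Such a
quotient is of the form $A^{\vee}\otimes\det\sT_{C'}^{\vee}$, for a line
subbundle $A\subset\sT_{C'}$, and it is sufficient to apply the first item to
$C'$.
\end{proof}

Recall that a vector bundle is numerically flat if both the bundle and its dual
are nef. It is almost nef if it is nef on every curve that is not contained in
a fixed countable union of proper subvarieties.

\begin{corollary}\label{cor.flat}
In the situation of Theorem~\ref{thm.main}, let $g\colon Y\to X$ be a morphism
from a smooth connected projective variety, with $g(Y)\not\subset Z$. Assume
that $\sT$ is locally free along $g(Y)$ and that $\det g^*\sT$ is numerically
trivial. Then $g^*\sT$ is numerically flat.
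\end{corollary}

\begin{proof}
On the normalization of a curve not contained in $g^{-1}(Z)$, the bundle
$g^*\sT$ is semistable of degree zero by Theorem~\ref{thm.main}, and hence nef.
Thus $g^*\sT$ is almost nef. By \cite[Theorem 1.8]{HP}, on a smooth projective
variety an almost nef vector bundle with numerically trivial determinant is
numerically flat.
\end{proof}

For instance, if $X$ is smooth, $\sT$ is locally free and purely
transcendental, and $K_{\sT}$ is semiample, then $\sT$ is numerically flat on
the very general fibre of the Iitaka fibration of $K_{\sT}$.

\begin{example}\label{ex.sharp}
Equality can hold in Theorem~\ref{thm.inequality} with $\deg A>0$, in every
rank $r\ge2$.

Let $Y$ be a simple abelian variety of dimension $n>r$, with a translation
invariant foliation $\sT_Y$ of rank $r$. A curve tangent to $\sT_Y$ would
generate a nonzero proper abelian subvariety, and so $\sT_Y$ is purely
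transcendental. By Corollary~\ref{cor.interpolation},
Remark~\ref{rem.interpolation} and translation invariance, every point of $Y$
is an interpolation point.

Let $L$ be very ample on $Y$, and let $\pi\colon X\to Y$ be the double cover
branched along a general divisor $D\in|L^2|$. Denote by $R\cong D$ the
ramification divisor and by $\sT$ the saturated foliation induced on $X$. The
locus where $D$ is tangent to $\sT_Y$ has codimension at least $r\ge2$ in $D$.
Hence there is a smooth complete curve $C\subset R$ that avoids it.

Near a point of $C$ we can choose coordinates in which
$\pi(x_1,x_2,\dots,x_n)=(x_1^2,x_2,\dots,x_n)$ and the leaves are the level
sets of $(x_{r+1},\dots,x_n)$. Every function on a leaf is of the form
$\pi^*g_0+x_1\pi^*g_1$, and $R$ is the divisor of a section of the ample line
bundle $\pi^*L$. It follows that the points of $C$ are interpolation points.

In a neighbourhood of $C$, the determinant of $d\pi\colon\sT\to\pi^*\sT_Y$
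vanishes simply along $R$, and so $\deg\sT_C=-R\cdot C$. The kernel $A$ of
$d\pi$ on $C$ is isomorphic to the restriction of the normal bundle of $R$.
Therefore
\[ \deg A=R\cdot C=-\deg\sT_C>0\,. \]
\end{example}

\begin{remark}
The curve of Example~\ref{ex.sharp} does not pass through a very general point,
and so it does not decide the remaining case of Problem~\ref{problem}. It shows
that, in order to improve the bound of Theorem~\ref{thm.main}, one has to use
more than the existence of an interpolation point on the curve.
\end{remark}

\end{document}
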